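\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A Short Proof of the Limits on Gradient Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many bits of each stochastic gradient does an optimizer over an $\ell_p$
space need in order to converge as fast as it would without compression?
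Mayekar and Tyagi answered this question, up to logarithmic factors, for all
$p\in[1,\infty]$. We give a short, elementary proof of their theorem. All
the upper bounds come from one rounding rule and one norm estimate. All the
lower bounds come from one variance computation for a sum of independent
vectors, which replaces the strong data processing inequalities and the
Fano or Assouad reductions of earlier proofs. For $p<2$, the argument also
lowers the upper bound to $3d$ bits.
\end{abstract}

\section{Introduction}

We study the minimization of a convex function on a subset of $\R^d$ with
bounded $\ell_p$ diameter. An oracle supplies unbiased subgradient
estimates that are bounded in the dual norm, and the optimizer sees only $r$
bits of each. Mayekar and Tyagi~\cite[Theorem 3.1]{MT} showed that the least
$r$ which preserves the classical convergence rate is, up to logarithmic
factors, $d^{2/p}$ for $p\geq2$ and $d$ for $p<2$. At $p=2$ and $p=\infty$
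they found the exact orders, $d$ and $\log d$. We reprove this theorem,
including its explicit bit counts.

The upper bounds in~\cite{MT} use two designs. For $p\geq 2$, the quantizer
$SimQ^+$ averages random vertices of an $\ell_1$ ball. For $p<2$, the
gradient is split at a threshold; one part is quantized uniformly and the
other by RATQ~\cite{RATQ}, whose analysis involves a random rotation and a
hierarchy of dynamic ranges. We instead round the partial sums of the
coordinate magnitudes, with one common random shift, for every $p$. The
output is then bounded with probability one. So the quantized oracle is
again an oracle of the classical kind, and needs no convergence analysis of
its own.

The lower bounds in~\cite{MT} follow~\cite{ABRW} in hiding a small bias in
the gradients. The hard step is to show that the information about this bias
in an $r$-bit message is of order at most the \emph{product} of $r$ and the
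squared bias. That step is imported from~\cite{DJWZ}, a second contraction
bound is imported from~\cite{ACT}, and both are combined with a packing and
Fano's inequality. The later proof of Acharya, Canonne, Mayekar, and
Tyagi~\cite{ACMT}, which also covers adaptive quantizers, uses Assouad's
method and the contraction bounds of~\cite{ACST}. Another route to such
product bounds is through quantized Fisher information and the van Trees
inequality~\cite{BHO}; see~\cite{Kim} for its use in optimization with
Gaussian gradients.

Our main observation is that a different hard instance makes this step
unnecessary. We take the objective to be the average of $N$ linear functions
with independent, \emph{unbiased} random signs, and let each oracle answer
use one of them. The $Tr$ bits received are then divided among $N$
independent vectors. When $N$ is a large multiple of $Tr/d$, a typical
vector receives far fewer than $d$ bits and keeps most of its variance.
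Variances add, so the sum of the vectors keeps most of its variance too, and
the optimizer cannot align its output with it.

Several of our ingredients are known. The rounding rule is Madow's
systematic sampling~\cite{Madow}, applied to gradients by Mordido, Van
Keirsbilck, and Keller~\cite{MCGQ}. The closest theoretical work on it is
the unbiased type-based quantizer of Babu, Kumar, and Vatedka~\cite{BKV} for
mean square error on the $\ell_1$ ball. The codebook and its count are those
of $SimQ^+$, and our dense and sparse oracle answers have the same form as
those in~\cite{MT}. Random linear losses are standard in regret lower
bounds~\cite{CBL}, and dividing information among independent inputs is the
direct-sum idea of communication complexity~\cite{BJKS,GMN}. Related
arguments with conditional means appear in work on the coin
problem~\cite{BGW}, on private mean estimation~\cite{AFT}, and on
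distributed regression~\cite{ZL}; the last also avoids Fano's inequality and
strong data processing. Menart and Nikolov~\cite{MN} treat
information-limited oracles in Euclidean space by a different, nonsmooth
construction. What we contribute is the finite-sum argument of
Lemma~\ref{l:sum}, and the observation that the single
estimate~\eqref{e:interp} gives all the upper bounds.

\medskip\noindent\textbf{Notation}: We assume $d\geq2$ and define $q$ by
$1/p+1/q=1$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum.
The exponents $\bar p:=p\wedge2$ and $\bar q:=q\vee2$ are again conjugate.
The $i$th coordinate of $Y$ is $Y(i)$, the $i$th unit vector is $e_i$, and
$[n]:=\{1,\dots,n\}$. We write $\log$ for the binary logarithm and $\ln$ for
the natural one. Entropy and mutual information are measured in nats.

\section{Preliminaries}

\subsection{The Setup}
We use the model of~\cite{MT}. Let $\X\subset\R^d$ be compact and convex,
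with $\ell_p$ diameter at most $D$. The class $\oO_p(B)$ consists of the
pairs $(f,O)$ in which $f:\X\to\R$ is convex and the oracle $O$ answers a
query $x\in\X$ with a freshly drawn vector $\hat g(x)$ satisfying
\[
\E[\hat g(x)\mid x]\in\partial f(x),\qquad
\norm{\hat g(x)}_q\leq B\quad\text{almost surely}.
\]
An \emph{$r$-bit quantizer} $Q$ is an encoder $\R^d\to\{0,1\}^r$ followed by
a decoder $\{0,1\}^r\to\R^d$. Both may be randomized, and neither remembers
earlier rounds. Our lower bounds allow the two to share randomness; our
quantizer does not need this. A protocol $\pi$, possibly randomized, makes
at most $T$ queries, observes $Q(\hat g(x))$ for each, and returns
$\hat x\in\X$. The best achievable error is
\[
\ep^*(T,r,p):=\sup_{\X}\ \inf_{\pi,Q}\ \sup_{(f,O)\in\oO_p(B)}
\E\Big[f(\hat x)-\min_{\X}f\Big],
\]
where $r=\infty$ means that the answers are not quantized. Set
\[
\Lambda_p:=d^{1/2-1/p}\quad\text{for }p\geq2,\qquad
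\Lambda_p:=\sqrt{\log d}\quad\text{for }p<2.
\]
The benchmark is the classical rate of stochastic gradient descent and
mirror descent; see~\cite{NY} and~\cite[Appendix C]{ABRW}.

\begin{thm}\label{t:classic}
There is an absolute constant $c_1$ such that, for all $p\in[1,\infty]$ and
all $d,D,B,T$,
\[
\ep^*(T,\infty,p)\leq c_1\Lambda_pDB/\sqrt T.
\]
\end{thm}

Fix any such $c_1$. Following~\cite{MT}, we wish to estimate
\[
r^*(T,p):=\inf\{r\in\N:\ep^*(T,r,p)\leq\U(T,p)\},\qquad
\U(T,p):=4c_1\Lambda_pDB/\sqrt T.
\]
Apart from Theorem~\ref{t:classic}, which is needed to define $r^*$, we use
only H\"older's inequality, Pinsker's inequality, and the basic properties
of mutual information~\cite{CT}.

\subsection{A Basic Criterion for Quantized Gradients}

\begin{lem}\label{l:criterion}
Suppose that an $r$-bit quantizer $Q$, run with fresh randomness in each
round, satisfies $\E Q(Y)=Y$ and $\norm{Q(Y)}_{\bar q}\leq4B$ almost surely
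for every fixed $Y$ with $\norm Y_q\leq B$. Then $r^*(T,p)\leq r$ for all
$T$.
\end{lem}
\begin{proof}
If $(f,O)\in\oO_p(B)$, then $(f,Q\circ O)\in\oO_{\bar p}(4B)$. The
$\ell_{\bar p}$ diameter of $\X$ is at most $D$ when $p<2$, and at most
$d^{1/2-1/p}D$ when $p\geq2$. In both cases Theorem~\ref{t:classic}, applied
with exponent $\bar p$, bounds the error by $\U(T,p)$.
\end{proof}

\section{Main Result: Bounds for $r^*(T,p)$}

\begin{thm}\label{t:main}
Let $c_0:=1/35$ and $\kappa:=c_0/(4c_1)$. The upper bounds below hold for
every $T$, and the lower bounds hold for every $T>d/\kappa^2$.
\begin{enumerate}
\item For $2\leq p\leq\infty$,
\[
d^{2/p}\log\big(2e\cdot d^{1-2/p}+2e\big)\ \geq\ r^*(T,p)\ \geq\
\big(\kappa d^{1/p}\big)^2\vee2\log\big(\kappa d^{1/2}\big).
\]
\item For $1\leq p<2$,
\[
3d\ \geq\ r^*(T,p)\ \geq\ \Big(\frac{\kappa}{\sqrt{\log d}}\Big)^2 d.
\]
\end{enumerate}
Except for the term $2\log(\kappa d^{1/2})$, the lower bounds already hold
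for $T>\Lambda_p^2/\kappa^2$.
\end{thm}

We prove the upper bounds in Section~\ref{s:upper} and the lower bounds in
Section~\ref{s:lower}. The following remarks compare the statement
with~\cite[Theorem 3.1]{MT}.

\begin{rem}[The constants]
Part 1 and the lower bound of part 2 are the inequalities of~\cite{MT}.
There, $c_0$ is an unspecified absolute constant which also appears in the
unquantized lower bounds. Our value serves both purposes; see
Section~\ref{s:comments}.
\end{rem}

\begin{rem}[Improvement for $p<2$]
The upper bound of~\cite{MT} in this range is
\[
d\big(\ceil{\log(2\sqrt2\,\Delta_1^{1/q}+2)}+3\big)+\Delta_2,
\]
where $\Delta_1=\ceil{\log(2+\sqrt{18+6\ln\Delta_2}\cdot d^{1/2-1/q})}$,
$\Delta_2=\ceil{\log(1+\ln^*(d/3))}$, and $\ln^*$ is the iterated logarithm.
This is at least $6d$, and has order $d\log\log d$ for fixed $p\in(1,2)$.
Hence the bound $3d$ implies it.
\end{rem}

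\begin{rem}[A condition on $T$ is necessary]
The statement in~\cite{MT} does not display a condition on $T$, but its
lower bounds require one. Every point of $\X$ has error at most $DB$, so
$r^*(T,p)\leq1$ whenever $T\leq16c_1^2\Lambda_p^2$. Our threshold
$\Lambda_p^2/\kappa^2$ therefore has the best possible order, and so does
$d/\kappa^2$ at $p=\infty$. The proof of the logarithmic term in~\cite{MT}
needs $T=\Omega(d)$ for every $p\geq2$, in order that the probabilities
defining its oracle lie in $[0,1]$. Such a condition is stated explicitly
in~\cite[Theorem 5]{ACMT}.
\end{rem}

\section{One quantizer for all $p$}\label{s:upper}

Set
\[
k:=\floor{d^{\bar p/p}},\qquad h:=Bd^{1/p}/k,\qquad
\mathcal C:=\{z\in\mathbb Z^d:\norm z_1\leq k\}.
\]
Thus $k=\floor{d^{2/p}}\geq1$ for $p\geq2$, and $k=d$ for $p<2$. Given $Y$
with $\norm Y_q\leq B$, the encoder draws one uniform $U\in[0,1)$ and
computes
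\[
s_i:=\frac{|Y(1)|+\dots+|Y(i)|}{h},\qquad
z(i):=\sign(Y(i))\,\big(\floor{s_i+U}-\floor{s_{i-1}+U}\big),
\]
with $s_0=0$. It sends the index of $z$ in $\mathcal C$, and the decoder
outputs $Q(Y):=hz$. On all other inputs we take $z=0$.

\begin{thm}\label{t:quantizer}
If $\norm Y_q\leq B$, then $\E Q(Y)=Y$. Moreover, for every value of $U$, we
have $z\in\mathcal C$ and $\norm{Q(Y)}_{\bar q}\leq3B$.
\end{thm}
\begin{proof}
Unbiasedness follows from $\E\floor{s+U}=s$. By H\"older's inequality,
$\norm Y_1\leq Bd^{1/p}=kh$, that is, $s_d\leq k$. The sum of the $|z(i)|$
telescopes, giving $\norm z_1=\floor{s_d+U}\leq k$.

Let $v:=Q(Y)-Y$. Then $\norm v_1\leq h\norm z_1+\norm Y_1\leq2kh$. Also
$\norm v_\infty\leq h$, since $v(i)/h$ is, up to sign, the difference of the
fractional parts of $s_i+U$ and $s_{i-1}+U$. Using $d^{\bar p/p}\leq2k$, we
get
\begin{equation}\label{e:interp}
\norm v_{\bar q}\leq\norm v_\infty^{1/\bar p}\,\norm v_1^{1/\bar q}
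\leq h(2k)^{1/\bar q}=\frac{2Bd^{1/p}}{(2k)^{1/\bar p}}\leq2B.
\end{equation}
Since $\norm Y_{\bar q}\leq\norm Y_q\leq B$, the triangle inequality
finishes the proof.
\end{proof}

By Lemma~\ref{l:criterion}, $r^*(T,p)\leq\ceil{\log|\mathcal C|}$. A point
of $\mathcal C$ is specified by $d$ nonnegative integers with sum at most
$k$ and by at most $k$ signs, so $|\mathcal C|\leq2^k\binom{d+k}{k}$. For
$p<2$ we have $k=d$, and this is at most $2^{3d}$. For $p\geq2$, the bound
$k!\geq e(k/e)^k$ gives $|\mathcal C|\leq e^{-1}(2e(1+d/k))^k$. As
$\log e>1$, it follows that
\[
\ceil{\log|\mathcal C|}\leq k\log\big(2e(1+d/k)\big)
\leq d^{2/p}\log\big(2e(1+d^{1-2/p})\big),
\]
where the last step holds because the middle expression increases with $k$.
This proves both upper bounds in Theorem~\ref{t:main}.

\section{Proof of the lower bounds}\label{s:lower}

Throughout this section, $X$ is uniform on $\{-1,1\}^d$. The next lemma
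turns a bound on what one message reveals about $X$ into a lower bound for
optimization.

\begin{lem}\label{l:sum}
Let $G$ be a finitely valued random vector with $\norm G_q\leq B$ and
$\E[G\mid X]=\gamma X$, where $\gamma>0$. Suppose that
$I(X;\phi(G))\leq\beta$ for every map $\phi:\R^d\to\{0,1\}^r$. Then
\[
\ep^*(T,r,p)\geq\frac{c_0\,\gamma Dd^{1/q}}{\sqrt{1\vee(T\beta/d)}}.
\]
\end{lem}
\begin{proof}
Let $a:=D/(2d^{1/p})$, so that $\X:=[-a,a]^d$ has $\ell_p$ diameter $D$. Let
$N:=\floor{24T\beta/d}+1$. Draw independent copies $X_1,\dots,X_N$ of $X$,
and set
\[
S:=X_1+\dots+X_N,\qquad f(x):=\frac\gamma N\langle S,x\rangle.
\]
In round $t$ the oracle ignores the query, picks a fresh uniform index
$J_t\in[N]$, and returns a fresh sample $G_t$ from the law of $G$ given
$X=X_{J_t}$. For each value of $(X_1,\dots,X_N)$ the answer has mean
$\gamma S/N=\nabla f$, so we have defined a member of $\oO_p(B)$. It
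suffices to bound the error averaged over $X_1,\dots,X_N$.

We may assume that all $T$ queries are made. Condition, for the rest of the
proof, on $J_1,\dots,J_T$ and on all the randomness of the protocol and the
quantizer; these are independent of the $X_j$. The $t$th message is now
$M_t=\phi_t(G_t)$ for a fixed map $\phi_t:\R^d\to\{0,1\}^r$, and $\hat x$ is
a function of $M:=(M_1,\dots,M_T)$. Since
$\min_\X f=-\gamma a\norm S_1/N$ and $\norm{\hat x}_\infty\leq a$,
\begin{equation}\label{e:gap}
\E\Big[f(\hat x)-\min_\X f\Big]\geq
\frac{\gamma a}{N}\Big(\E\norm S_1-\E\norm{\E[S\mid M]}_1\Big).
\end{equation}
Each coordinate $\sigma$ of $S$ has $\E\sigma^2=N$ and
$\E\sigma^4\leq3N^2$. H\"older's inequality, in the form
$(\E\sigma^2)^3\leq(\E|\sigma|)^2\,\E\sigma^4$, gives
$\E\norm S_1\geq d\sqrt{N/3}$. We show that the second term in~\eqref{e:gap}
is at most half of this bound.

Let $W_j:=(M_t:J_t=j)$ be the list of messages about $X_j$, let $T_j$ be its
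length, and put $\mu_j:=\E[X_j\mid W_j]$. Then
\begin{equation}\label{e:one}
\frac12\E\norm{\mu_j}_2^2\ \leq\ \sum_{i=1}^dI(X_j(i);W_j)
\ \leq\ I(X_j;W_j)\ \leq\sum_{t:J_t=j}I(X_j;M_t)\ \leq\ T_j\beta.
\end{equation}
The first inequality is Pinsker's: a random sign with mean $u$ has
divergence at least $u^2/2$ from a uniform sign. The second holds because
the coordinates of $X_j$ are independent, the third because the messages in
$W_j$ are independent given $X_j$, and the last is the hypothesis.

The pairs $(X_j,W_j)$, $j\in[N]$, are independent. Hence
$\E[S\mid M]=\sum_j\mu_j$, and this is a sum of independent vectors with
mean zero. By Cauchy--Schwarz,~\eqref{e:one}, and $\sum_jT_j=T$,
\[
\E\norm{\E[S\mid M]}_1\leq\Big(d\sum_{j=1}^N\E\norm{\mu_j}_2^2\Big)^{1/2}
\leq\sqrt{2dT\beta}\leq\frac d2\sqrt{N/3},
\]
where the last step uses $N\geq24T\beta/d$. So the right side
of~\eqref{e:gap} is at least $\gamma ad/\sqrt{12N}$, whatever values we
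conditioned on. To finish, note that $ad=Dd^{1/q}/2$,
$N\leq25(1\vee(T\beta/d))$, and $2\sqrt{300}<35$.
\end{proof}

We apply the lemma twice: once with an answer that shows all of $X$, and
once with an answer that shows a single coordinate.

\begin{thm}\label{t:lower}
For all $p\in[1,\infty]$ and all $T$ and $r$,
\[
\ep^*(T,r,p)\geq
\frac{c_0DB}{\sqrt{1\vee\big(T(r\wedge d)/d\big)}}\ \vee\
\frac{c_0DB\,d^{-1/p}}{\sqrt{1\vee\big(T(2^r\wedge d)/d^2\big)}}.
\]
\end{thm}
\begin{proof}
\emph{First bound.} Take $G=Bd^{-1/q}X$, so that $\gamma=Bd^{-1/q}$. Mutual
information is at most the entropy of either argument, so
Lemma~\ref{l:sum} applies with $\beta=r\wedge d$.

\emph{Second bound.} Take $G=BX(L)e_L$, where $L$ is uniform on $[d]$ and
independent of $X$. Here $\gamma=B/d$. Given $X$, the probability that
$\phi(G)=m$ is
\[
P_m:=\frac1d\sum_{i=1}^d\mathbf 1\{\phi(BX(i)e_i)=m\}.
\]
This is an average of $d$ independent indicators, so
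$\Var P_m\leq\E P_m/d$. Summing over the messages $m$ with $\E P_m>0$ and
using $\ln u\leq u-1$,
\[
I(X;\phi(G))=\sum_m\E\Big[P_m\ln\frac{P_m}{\E P_m}\Big]
\leq\sum_m\frac{\Var P_m}{\E P_m}\leq\frac{2^r}{d}.
\]
Also $I(X;\phi(G))\leq I(X;G)=\ln2$. So Lemma~\ref{l:sum} applies with
$\beta=(2^r\wedge d)/d$.
\end{proof}

Now suppose that $\ep^*(T,r,p)\leq\U(T,p)$. Rearranging the two bounds of
Theorem~\ref{t:lower} gives
\[
1\vee\frac{Tr}{d}\ \geq\ \frac{\kappa^2T}{\Lambda_p^2}
\qquad\text{and, for $p\geq2$,}\qquad
1\vee\frac{T2^r}{d^2}\ \geq\ \frac{\kappa^2T}{d}.
\]
If $T>\Lambda_p^2/\kappa^2$, the first inequality forces
$r\geq\kappa^2d/\Lambda_p^2$. This equals $\kappa^2d^{2/p}$ for $p\geq2$ and
$\kappa^2d/\log d$ for $p<2$. If $T>d/\kappa^2$, the second forces
$2^r\geq\kappa^2d$, that is, $r\geq2\log(\kappa d^{1/2})$. Since
$\Lambda_p^2\leq d$, the proof of Theorem~\ref{t:main} is complete.\qed

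\section{Comments on general precision and adaptive quantizers}
\label{s:comments}

Theorem~\ref{t:lower} holds at every precision, and for large $T$ it gives
the error--precision lower bounds of~\cite[Section 6]{MT} with an explicit
constant. Its proof also applies with $\phi$ the identity and $r=\infty$.
For $T\geq d$ it then yields the classical lower bounds $c_0DB/\sqrt T$ and
$c_0d^{1/2-1/p}DB/\sqrt T$, with the same $c_0$.

The independence of the pairs $(X_j,W_j)$ uses the assumption of~\cite{MT}
that the encoder does not depend on earlier messages. We make no claim about
adaptively chosen quantizers, for which we refer to~\cite{ACMT}. Apart from
the improvement to $3d$, we have also left the logarithmic gaps
of~\cite{MT} as they were.

\end{document}
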